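\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\bp}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title[A parametrix proof of the Engeli--Felder formula]{A parametrix
proof of the Riemann--Roch--Hirzebruch formula for traces of
differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Engeli and Felder expressed the Lefschetz number of a holomorphic
differential operator on a compact complex manifold as the integral of
a form built from the Hochschild cocycle of Feigin, Felder and
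Shoikhet. We give a short proof of their theorem. An integration by
parts turns the cocycle into a weight for the Bochner--Martinelli
kernel. The weighted kernel is a parametrix for $\bp$, and the formula
is read off from its remainder. Neither the heat kernel nor any
computation of Hochschild homology is needed.

\bigskip

\noindent{\sc R\'esum\'e.} Engeli et Felder ont exprim\'e le nombre de
Lefschetz d'un op\'erateur diff\'erentiel holomorphe sur une
vari\'et\'e complexe compacte \`a l'aide du cocycle de Hochschild de
Feigin, Felder et Shoikhet. Nous donnons une preuve courte de leur
th\'eor\`eme. Une int\'egration par parties transforme le cocycle en un
poids pour le noyau de Bochner--Martinelli. On obtient une
param\'etrix de $\bp$ dont le reste fournit la formule, sans noyau de
la chaleur ni calcul d'homologie de Hochschild.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

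\section{Introduction}
Fix a compact complex manifold $X$ of dimension $n\geq1$ and a
holomorphic vector bundle $E$ of rank $r$ over it, and write $\cD_E$
for the sheaf of holomorphic differential operators on $E$. A global
section $D$ of $\cD_E$ induces endomorphisms of the
finite-dimensional spaces $H^q(X,E)$. Its \emph{Lefschetz number} is
\[
L(D)=\sum_{q=0}^n(-1)^q\tr\bigl(D\mid H^q(X,E)\bigr).
\]

The local formula for this number involves the algebra
\[
A=M_r\bigl(\C[[t_1,\dots,t_n]][\partial_{t_1},\dots,\partial_{t_n}]\bigr)
\]
of formal matrix differential operators and the Hochschild cocycle
$\tau=\tau^r_{2n}\colon A^{\otimes(2n+1)}\to\C$ of \cite{FFS}. Choose
at each point of $X$ formal holomorphic coordinates and a formal
trivialization of $E$, up to linear transformations and depending
smoothly on the point. Taylor expansion then represents $D$ locally by
an $A$-valued function $\hat D$, which is horizontal for a flat
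connection $d+[\omega,\,\cdot\,]$. The local $2n$-forms
\[
\chi_0(D)=\tau(\hat D,\omega,\dots,\omega)
\]
fit together to a form on $X$. These definitions are recalled in
Section \ref{s-cocycle}. The purpose of this paper is to give a short
proof of the following theorem.

\begin{thm}[Engeli--Felder \cite{EF}]\label{t-main}
Every $D\in\cD_E(X)$ satisfies
\[
L(D)=\frac1{(2\pi i)^n}\int_X\chi_0(D).
\]
\end{thm}

For $D=\Id$ the integrand was computed in \cite{FFS}, and one obtains
the Riemann--Roch--Hirzebruch theorem. We use neither that computation
nor that theorem.

It is classical that $L(D)$ can be computed from the smooth remainder
of any parametrix for $\bp$. Instead of choosing a parametrix and
comparing its remainder with $\tau$, we construct the parametrix out of
$\tau$. There are three steps. First we replace $\omega$ by
$\omega+\sum e_\nu\hat f_\nu$, where the $f_\nu$ are the coordinate
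functions of an atlas and the $e_\nu$ are odd variables. This extends
$\chi_0$ to an expression $\chi$ for which the cocycle condition reads
\[
d\chi(D)=\sum_\nu e_\nu\,\chi([f_\nu,D]).
\]
Next we integrate by parts to remove all derivatives from the
coefficients of $D$. Then $\chi$ becomes a kernel
$k=k_0+\dots+k_n$ in two variables $x,y\in X$, graded by the degree in
the $e_\nu$, and the identity becomes
\[
\bp k=\sum_\nu\bigl(f_\nu(y)-f_\nu(x)\bigr)e_\nu\,k
\]
to infinite order along the diagonal. Finally, the operator on the
right is a Koszul differential, which is contractible off the diagonal.
The contraction gives an explicit form $K$ with $\bp K=-k_0$ there, up
to a term vanishing to infinite order along the diagonal. The
normalization of $\tau$ says that $K$ has the singularity of the
Bochner--Martinelli kernel. Thus $K$ is a parametrix with remainder
$k_0$, up to the factor $(2\pi i)^n$.

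Theorem \ref{t-main} goes back to a conjecture of Feigin and Shoikhet.
A residue formula on curves had been obtained by Beilinson and
Schechtman \cite{BS}. We know of two earlier proofs in full generality.
Both rest on the computation of the Hochschild homology of the sheaf
$\cD_E$ with completed tensor products (see \cite{BG,W}), and both
extend $L$ to Hochschild chains by means of the heat operator. Engeli
and Felder \cite{EF} compare each side of the formula with a third
trace, defined by a Hochschild--\v Cech double complex. For this they
need the small-time expansion of iterated heat kernel integrals.
Ramadoss \cite{R1,R2,R3}, following Feigin, Losev and Shoikhet
\cite{FLS}, needs only basic heat kernel estimates. He shows that the
two sides differ by a factor independent of $X$ and $E$, and computes
it on $(\mathbb P^1)^n$. His method also gives results on compactly
supported Hochschild cycles, which we do not treat. The proof below
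uses no heat operator, no Hochschild homology and no comparison with a
special manifold. Besides the definitions and the three properties of
$\tau$ listed in \ref{ss-tau}, it relies on Serre duality, the
K\"unneth formula, Borel's lemma and Stokes' theorem.

Several ingredients are borrowed. Computing Lefschetz numbers from
smooth kernels is an idea of Atiyah and Bott \cite{AB}. Toledo and Tong
\cite{TT} proved the Riemann--Roch--Hirzebruch theorem with a
parametrix glued from Bochner--Martinelli kernels, and Lemma
\ref{l-lef} is their duality argument with $D$ inserted; see \cite{GTZ}
for a recent account. The identity for $d\chi$ is a special case of the
chain map property in \cite{EF}, and we prove it directly. Weighted
kernels are due to Berndtsson and Andersson \cite{BA}. The contraction
in Section \ref{s-par} follows Andersson's formalism \cite{An}, which
is related to H\"ormander's use of the Koszul complex \cite{H}. It was
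extended in \cite{Go,GSS} to manifolds whose diagonal is cut out by a
holomorphic section of a bundle of rank $n$. What appears to be new is
that $\tau$ supplies a weight, to infinite order along the diagonal,
for every $X$ and $E$.

\section{The cocycle and the coordinate functions}\label{s-cocycle}
\subsection{The Hochschild cocycle}\label{ss-tau}
The group $G=\GL_n(\C)\times\GL_r(\C)$ acts on $A$ by linear changes of
variables and by conjugation. Its Lie algebra $\mathfrak g$ is
identified with the span in $A$ of the operators $t_i\partial_{t_j}$
and the constant matrices. All we need to know about $\tau$ is the
following.
\begin{enumerate}
\item[(T1)] It is a continuous normalized cocycle. That is, on
operators of bounded order it depends on finitely many Taylor
coefficients, $\tau(a_0,\dots,a_{2n})=0$ if $a_j=1$ for some $j\geq1$,
and
\[
\sum_{j=0}^{2n}(-1)^j\tau(a_0,\dots,a_ja_{j+1},\dots,a_{2n+1})
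=\tau(a_{2n+1}a_0,a_1,\dots,a_{2n}).
\]
\item[(T2)] It is $G$-invariant, and for $\gamma\in\mathfrak g$,
\[
\sum_{j=1}^{2n}(-1)^j\tau(a_0,\dots,a_{j-1},\gamma,a_j,\dots,a_{2n-1})=0.
\]
\item[(T3)] If $b_{2j-1}=\partial_{t_j}$, $b_{2j}=t_j$ and
$m\in M_r(\C)$, then
\[
\sum_{\pi\in S_{2n}}\sgn(\pi)\,\tau(m,b_{\pi(1)},\dots,b_{\pi(2n)})=\tr m.
\]
\end{enumerate}
For $r=1$ these are the properties of the cocycle $\tau_{2n}$ of
\cite[Theorem 2.2]{FFS}, extended termwise from polynomials to power
series. They carry over to all $r$ by the definition
\[
\tau(m_0\otimes a_0,\dots,m_{2n}\otimes a_{2n})
=\tr(m_0\cdots m_{2n})\,\tau_{2n}(a_0,\dots,a_{2n}).
\]

Call $|J|-|J'|$ the \emph{level} of the monomial
$m\,t^J\partial_t^{J'}$. Since $\tau$ is invariant under the scalars in
$\GL_n(\C)$, it vanishes on monomials whose levels do not add up to
zero. If the arguments have coefficients $\alpha_j$ in a graded
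commutative algebra, we set
$\tau(\alpha_0a_0,\dots,\alpha_{2n}a_{2n})
=\alpha_0\cdots\alpha_{2n}\,\tau(a_0,\dots,a_{2n})$.

\subsection{Taylor expansions}
We recall the setting of formal geometry \cite{BR} in which the theorem
is stated. Let $J_pE$ be the space of $p$-jets at $0$ of local
holomorphic bundle isomorphisms $\C^n\times\C^r\to E$. Taking linear
parts maps $J_\infty E$ onto the principal $G$-bundle of pairs of
frames of $T^{1,0}X$ and $E$. The choice made in the introduction is
that of a smooth $G$-equivariant section of this map. It is arbitrary
and will remain fixed.

Smooth frames over an open set $V$ thus give a map $V\to J_\infty E$.
For a local section $D$ of $\cD_E$, let $\hat D(x)\in A$ be its Taylor
expansion in the formal coordinates and trivialization attached to
$x\in V$. Let $\omega$ be the pull-back to $V$ of the Maurer--Cartan
form of $J_\infty E$. These objects have the following standard
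properties.
\begin{enumerate}
\item[(F1)] The map $D\mapsto\hat D$ preserves products and orders. By
the chain rule, each Taylor coefficient of $\hat D$ is a finite
combination, with smooth coefficients, of derivatives of the
coefficients of $D$.
\item[(F2)] The values of the $1$-form $\omega$ are sums of a formal
vector field and a matrix of power series, and
\[
d\omega+\omega^2=0,\qquad d\hat D+[\omega,\hat D]=0.
\]
\item[(F3)] A change of frames replaces $\hat D$ by $g\cdot\hat D$ and
$\omega$ by $g\cdot(\omega+\gamma)$, where $g\colon V\to G$ is smooth
and $\gamma$ is a $\mathfrak g$-valued $1$-form.
\end{enumerate}

\subsection{Adding odd variables}
Take a finite holomorphic atlas of $X$ and list the coordinate
functions of all its charts as $f_1,\dots,f_N$. Let $U_\nu$ be the
domain of $f_\nu$. For $I\subset\{1,\dots,N\}$ put
$U_I=\bigcap_{\nu\in I}U_\nu$, so that $U_\varnothing=X$. Introduce odd
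variables $e_1,\dots,e_N$, anticommuting with each other, with
$1$-forms, and with $d$ and $\bp$. Let $e_I$ be the product of the
$e_\nu$, $\nu\in I$, in increasing order.

In an expression $\alpha=\sum_Ie_I\alpha_I$, \emph{the coefficient
$\alpha_I$ is considered only over $U_I$}, and products are formed
after restriction. For example,
\[
\sigma=\sum_\nu e_\nu\,df_\nu
\]
is such an expression. We write $\alpha_p$ for the part of $\alpha$ of
degree $p$ in the $e_\nu$. For a local section $D$ of $\cD_E$ set
\[
\chi(D)=\tau(\hat D,\theta,\dots,\theta),\qquad
\theta=\omega+\sum_\nu e_\nu\hat f_\nu .
\]
The coefficient $\chi_I(D)$ is a $(2n-|I|)$-form, and $\chi_0(D)$ is
the form of Theorem \ref{t-main}.

\begin{proposition}\label{p-chi}\leavevmode
\begin{enumerate}
\item[(i)] $\chi(D)$ does not depend on the choice of frames.
\item[(ii)] $d\chi(D)=\sum_\nu e_\nu\,\chi([f_\nu,D])$.
\item[(iii)] If $a$ is a local holomorphic endomorphism of $E$, then
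$\chi_n(a)=\tr(a)\,\sigma^n/n!$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (F3) and $G$-invariance, it suffices to show that
$\tau(\hat D,\theta+s\gamma,\dots,\theta+s\gamma)$ does not depend on
$s\in\mathbb R$. In the $j$th term of its derivative, moving the odd
coefficient of $\gamma$ to the front gives the sign $(-1)^{j-1}$. So
the derivative vanishes by (T2).

(ii) The $\hat f_\nu$ are horizontal and commute with each other. Hence
$d\theta+\theta^2=0$. The cocycle condition for
$(\hat D,\theta,\dots,\theta)$ gives
\[
\tau([\theta,\hat D],\theta,\dots,\theta)
=\sum_{j=1}^{2n}(-1)^j\tau(\hat D,\theta,\dots,\theta^2,\dots,\theta),
\]
with $\theta^2$ in the $j$th place after $\hat D$. No further sign
occurs, because the last $\theta$ passes an even number of odd factors
on its way to the front. Substituting $\theta^2=-d\theta$, we get from
the Leibniz rule
\[
d\chi(D)=\tau(d\hat D+[\theta,\hat D],\theta,\dots,\theta).
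\]
By (F2) the first argument equals $\sum e_\nu[\hat f_\nu,\hat D]$.

(iii) Write
\[
\hat a=m+\cdots,\qquad
\omega=\sum_j\omega^j\partial_{t_j}+\cdots,\qquad
\hat f_\nu=f_\nu+\sum_jf_{\nu j}t_j+\cdots,
\]
where the dots stand for terms of higher level. Here $\tr m=\tr a$ and
the $\omega^j$ are scalar $1$-forms. The part of level zero of
$d\hat f_\nu+[\omega,\hat f_\nu]=0$ is
$df_\nu=-\sum_jf_{\nu j}\omega^j$. Hence $\sigma=\sum_j\omega^j\xi_j$
with $\xi_j=\sum_\nu f_{\nu j}e_\nu$.

By (T1) we may drop the constant terms of the $\hat f_\nu$. Each term
of $\chi_n(a)$ then has one argument of level $\geq0$, $n$ arguments of
level $\geq-1$ and $n$ arguments of level $\geq1$. As the levels must
add up to zero, only the lowest ones contribute. We may therefore
replace $\hat a$ by $m$ and $\theta$ by
$\sum_j(\omega^j\partial_{t_j}+\xi_jt_j)$. Now (T3) gives
\[
\chi_n(a)=\tr(m)\,\omega^1\xi_1\cdots\omega^n\xi_n=\tr(a)\,\sigma^n/n!.
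\qedhere
\]
\end{proof}

\section{A kernel for the Lefschetz number}
\subsection{Kernels}
We write $(x,y)$ for points of $X\times X$, and $\Delta$ both for the
diagonal embedding and for its image. A \emph{kernel} is a smooth form
on an open subset of $X\times X$, with values in $\Hom(E_y,E_x)$, which
is locally the product of $dy_1\wedge\dots\wedge dy_n$ and a form of
type $(0,\bullet)$. A \emph{test form} is a smooth form on $X\times X$,
with values in $\Hom(E_x,E_y)$, which is locally the product of
$dx_1\wedge\dots\wedge dx_n$ and a form of type $(0,n)$.

A local section $D$ of $\cD_E$ acts on the coefficients of a kernel in
the variable $x$. This action $D_x$ commutes with $\bp$. We put
\[
\langle D,k\rangle=\tr\Delta^*(D_xk).
\]
This is a form of type $(n,\bullet)$, and for a holomorphic function
$f$ we have
\begin{equation}\label{e-pair}
\bp\langle D,k\rangle=\langle D,\bp k\rangle,\qquad
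\langle[f,D],k\rangle=\bigl\langle D,(f(y)-f(x))k\bigr\rangle .
\end{equation}

\begin{proposition}\label{p-R}
There is a $\bp$-closed kernel $R$ of type $(n,n)$ on $X\times X$ with
the following properties.
\begin{enumerate}
\item[(i)] For every $\bp$-closed test form $\varphi$,
\[
\int_{X\times X}\tr(R\wedge\varphi)=(2\pi i)^n\int_X\tr\Delta^*\varphi .
\]
\item[(ii)] For every $D\in\cD_E(X)$,
$\int_X\langle D,R\rangle=\int_X\chi_0(D)$.
\end{enumerate}
\end{proposition}

We construct $R$ in Sections \ref{s-weight} and \ref{s-par}, after
deducing the theorem.

\subsection{Proof of Theorem \ref{t-main}}
It suffices to combine property (ii) with the following lemma.

\begin{lemma}\label{l-lef}
If $R$ is a $\bp$-closed kernel of type $(n,n)$ on $X\times X$ with
property \textup{(i)}, then $\int_X\langle D,R\rangle=(2\pi i)^nL(D)$
for all $D\in\cD_E(X)$.
\end{lemma}

\begin{proof}
Let $\alpha_j\in\Omega^{0,q_j}(X,E)$ be $\bp$-closed forms representing
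a basis of $H^\bullet(X,E)$. By Serre duality \cite{S} there are
$\bp$-closed forms $\beta_j\in\Omega^{n,n-q_j}(X,E^*)$ representing a
basis of $H^{n,\bullet}(X,E^*)$, with
$\int_X\beta_j\wedge\alpha_l=\delta_{jl}$. By the K\"unneth formula
\cite{K}, the exterior product identifies
$H^\bullet(X,E)\otimes H^{n,\bullet}(X,E^*)$ with the $\bp$-cohomology
of kernels on $X\times X$. Thus
\[
R=\sum_{q_j=q_l}c_{jl}\,\alpha_j(x)\wedge\beta_l(y)+\bp R'
\]
for some constants $c_{jl}$ and some kernel $R'$. By Stokes' theorem,
$\bp R'$ contributes neither to the integral in (i) nor to
$\int_X\langle D,R\rangle$. Taking
$\varphi=\beta_j(x)\wedge\alpha_l(y)$ in (i) gives
$c_{jl}=(2\pi i)^n\delta_{jl}$. Therefore
\[
\frac1{(2\pi i)^n}\int_X\langle D,R\rangle
=\sum_j\int_XD\alpha_j\wedge\beta_j
=\sum_j(-1)^{q_j}\int_X\beta_j\wedge D\alpha_j=L(D).\qedhere
\]
\end{proof}

\section{The cocycle gives a weight\dots}\label{s-weight}
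We use the variables $e_\nu$ on $X\times X$ as well. There the
coefficient of $e_I$ is considered only over $U_I\times U_I$. Put
\[
u_\nu=f_\nu(y)-f_\nu(x),\qquad u=\sum_\nu u_\nu e_\nu .
\]
A smooth form is called \emph{flat} if its coefficients vanish on
$\Delta$ together with all their derivatives.

\begin{proposition}\label{p-weight}
There are kernels $k_I$ of type $(n,n-|I|)$ on $U_I\times U_I$, for
$|I|\leq n$, such that $k=\sum e_Ik_I$ has the following properties.
\begin{enumerate}
\item[(i)] $\bp k-uk$ is flat.
\item[(ii)] $k_n=\Id\cdot\sigma(y)^n/n!$ at the points of $\Delta$.
\item[(iii)] For every $D\in\cD_E(X)$,
$\int_X\langle D,k_0\rangle=\int_X\chi_0(D)$.
\end{enumerate}
\end{proposition}

The proof needs two elementary lemmas.

\subsection{Integration by parts}
Let $P$ be a sheaf map from holomorphic functions to smooth forms on an
open set $U\subset X$, given in local coordinates by a finite sum
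\begin{equation}\label{e-P}
P(g)=\sum_J(\partial_z^Jg)\,c_J .
\end{equation}
The smooth forms $c_J$ are determined by $P$, as one sees by taking $g$
polynomial. Let $P^\flat$ be the part of type $(n,\bullet)$ of
$\sum_J(-\partial_z)^Jc_J$, where derivatives act on the coefficients
of forms.

\begin{lemma}\label{l-parts}
The form $P^\flat$ does not depend on the coordinates. Moreover:
\begin{enumerate}
\item[(a)] $(g\mapsto P(fg))^\flat=fP^\flat$ for holomorphic $f$;
\item[(b)] $(d\circ P)^\flat=\bp P^\flat$;
\item[(c)] if $U=X$ and $P$ takes values in $2n$-forms, then
$\int_XP^\flat=\int_XP(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $P$ to smooth forms $\alpha$ of type $(0,\bullet)$ by
$P(\alpha)=\sum\partial_z^J\alpha\wedge c_J$. The transition matrices
of the $d\bar z_j$ are antiholomorphic, so the $\partial_{z_j}$ obey
the same chain rule on such forms as on holomorphic functions. Hence
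the extension does not depend on the coordinates. If $\alpha$ has
compact support in a chart, integration by parts gives
\[
\int P(\alpha)=\int\alpha\wedge P^\flat .
\]
This characterizes $P^\flat$ without coordinates and implies (a).
Summing over a partition of unity gives (c). For (b) we may assume that
$P(g)=(\partial_z^Jg)\,c$. Then
\[
dP(g)=\sum_j\Bigl((\partial_{z_j}\partial_z^Jg)\,dz_j\wedge c
+(\partial_z^Jg)\,dz_j\wedge\partial_{z_j}c\Bigr)+(\partial_z^Jg)\,\bp c,
\]
and the two terms in the bracket contribute opposite amounts to
$(d\circ P)^\flat$.
\end{proof}

\subsection{Formally holomorphic kernels}
Call a kernel on $U\times U$ \emph{formally holomorphic} if, in
holomorphic coordinates and a holomorphic trivialization of $E$, its
Taylor series in $x$ at $x=y$ has the form
\begin{equation}\label{e-taylor}
\sum_J\frac{(x-y)^J}{J!}\,C_J(y),
\end{equation}
with matrix-valued forms $C_J$ in the variable $y$ alone. In other
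words, neither $\bar x-\bar y$ nor $d\bar x$ occurs. This condition is
preserved by holomorphic changes of coordinates and trivialization, by
$\bp$, and by multiplication with holomorphic functions of $(x,y)$.

\begin{lemma}\label{l-borel}
Let $\lambda\colon\cD_E|_U\to\Omega^{n,q}_U$ be a morphism of sheaves
of left $\cO_U$-modules. Then there is a formally holomorphic kernel
$k$ of type $(n,q)$ on $U\times U$ such that
$\langle D,k\rangle=\lambda(D)$ for all local sections $D$. It is
unique up to a flat kernel.
\end{lemma}

\begin{proof}
If $k$ has the Taylor series \eqref{e-taylor} and $a$ is a matrix of
holomorphic functions, then
$\langle a\,\partial_z^J,k\rangle=\tr(aC_J)$. Locally $\cD_E$ is a free
$\cO$-module, with basis the products of the elementary matrices with
the $\partial_z^J$. So there is exactly one choice of the $C_J$ giving
$\lambda$, which proves uniqueness. By Borel's lemma, near any point of
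$\Delta$ the series \eqref{e-taylor} is the Taylor series of a kernel.
(Multiply its $J$th term by a cut-off function of
$(x-y)/\varepsilon_J$, with $\varepsilon_J\to0$ fast enough.) These
local kernels differ by flat ones. Gluing them, and the zero kernel on
the complement of $\Delta$, by a partition of unity gives $k$.
\end{proof}

\subsection{Proof of Proposition \ref{p-weight}}
Let $D$ be a local section of $\cD_E$. By (F1) and the continuity of
$\tau$, each map $g\mapsto\chi_I(gD)$ has the form \eqref{e-P}. Put
\[
\lambda_I(D)=\bigl(g\mapsto\chi_I(gD)\bigr)^\flat,\qquad
\lambda=\sum_Ie_I\lambda_I .
\]
The form $\lambda_I(D)$ has type $(n,n-|I|)$, and it is zero if
$|I|>n$. By Lemma \ref{l-parts}(a), $\lambda_I$ is $\cO$-linear. Lemma
\ref{l-borel} thus gives a formally holomorphic
$k=\sum_{|I|\leq n}e_Ik_I$ with $\langle D,k\rangle=\lambda(D)$.

Apply Proposition \ref{p-chi}(ii) to $gD$. Since
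$[f_\nu,gD]=g[f_\nu,D]$, Lemma \ref{l-parts}(b) yields
\[
\bp\lambda(D)=\sum_\nu e_\nu\,\lambda([f_\nu,D]).
\]
By \eqref{e-pair} this says that $\langle D,\bp k-uk\rangle=0$ for all
$D$. As $\bp k-uk$ is formally holomorphic, it is flat by the
uniqueness in Lemma \ref{l-borel}. This proves (i).

For an endomorphism $a$, Proposition \ref{p-chi}(iii) gives
$\chi_n(ga)=g\tr(a)\,\sigma^n/n!$. No derivative of $g$ occurs, so
$\langle a,k_n\rangle=\tr(a)\,\sigma^n/n!$. This determines the
constant term of the series \eqref{e-taylor} of $k_n$ and proves (ii).
Finally, (iii) is Lemma \ref{l-parts}(c). \qed

\section{\dots and the weight gives a parametrix}\label{s-par}
\subsection{The Koszul contraction}
Choose functions $\rho_\nu\geq0$ in $C^\infty_c(U_\nu)$ without a
common zero in $X$, taking the same function for the $n$ coordinates of
one chart. Put $w_\nu=\rho_\nu(x)\rho_\nu(y)$, and let $W$ be the open
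neighbourhood of $\Delta$ on which some $w_\nu$ is positive. The
coordinates of a chart separate its points, so
\[
s_\nu=\frac{w_\nu\bar u_\nu}{\sum_\mu w_\mu|u_\mu|^2}
\]
is smooth on $W\setminus\Delta$, and $\sum s_\nu u_\nu=1$. In
coordinates near a point of $\Delta$, the denominator is comparable to
$|x-y|^2$. Hence
\begin{equation}\label{e-est}
\text{the derivatives of order $l\geq0$ of $s_\nu$ are }
O(|x-y|^{-1-l}).
\end{equation}

Over $W\setminus\Delta$ consider the operators
\[
\delta=\bp-u,\qquad
\iota=\sum_\nu s_\nu\frac{\partial}{\partial e_\nu},\qquad
\kappa=\sum_\nu\bp s_\nu\wedge\frac{\partial}{\partial e_\nu}.
\]
Since $s_\nu$ vanishes outside a compact subset of
$U_\nu\times U_\nu$, its product with a form on
$U_{I\cup\{\nu\}}\times U_{I\cup\{\nu\}}$ extends by zero over
$U_I\times U_I$. So $\iota$ and $\kappa$ respect our convention on
domains. Identities between these operators can be checked near each
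point $(x,y)$, keeping only the $\nu$ with $x,y\in U_\nu$.

We have $\delta^2=0$ and $\delta\iota+\iota\delta=\kappa-1$. It follows
that $\kappa$ commutes with $\delta$. It is also nilpotent, because it
lowers the degree in the $e_\nu$. Thus $S=\iota(1-\kappa)^{-1}$
satisfies
\begin{equation}\label{e-hom}
\delta S+S\delta=-1 .
\end{equation}
With $k$ as in Proposition \ref{p-weight}, define
\[
K=(Sk)_0=\sum_{p=1}^n\iota\,\kappa^{p-1}k_p .
\]
This is a kernel of type $(n,n-1)$ on $W\setminus\Delta$. By
\eqref{e-est} its $p$th term is $O(|x-y|^{1-2p})$, so $K$ is integrable
near $\Delta$.

\begin{lemma}\label{l-dK}
The form $\bp K+k_0$ extends to a flat kernel on $W$.
\end{lemma}

\begin{proof}
Apply \eqref{e-hom} to $k$ and take the part of degree zero in the
$e_\nu$. This gives $\bp K+k_0=-(S\delta k)_0$. By Proposition
\ref{p-weight}(i), $\delta k$ is flat. By \eqref{e-est}, the product of
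a flat form with factors $s_\nu$ and $\bp s_\nu$ extends smoothly
across $\Delta$ and is again flat.
\end{proof}

\subsection{The residue along the diagonal}
The next lemma is a version of the Bochner--Martinelli formula.

\begin{lemma}\label{l-res}
Let $V$ be a chart over which $E$ is trivial, and let $\varphi$ be a
test form with compact support in $V\times V$. Orient
$\{|y-x|=\varepsilon\}$ as the boundary of
$\{|y-x|\leq\varepsilon\}$. Then
\[
\lim_{\varepsilon\to0}\int_{|y-x|=\varepsilon}\tr(K\wedge\varphi)
=(2\pi i)^n\int_X\tr\Delta^*\varphi .
\]
\end{lemma}

\begin{proof}
The part of the hypersurface lying in the support of $\varphi$ has
volume $O(\varepsilon^{2n-1})$. So the terms of $K$ with $p<n$ do not
contribute to the limit. For the same reason, by Proposition
\ref{p-weight}(ii), we may replace $k_n$ by $\Id\cdot\sigma(y)^n/n!$.
Put $\eta=\sum s_\nu\,df_\nu(y)$. The derivations $\iota$ and $\kappa$
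send $\sigma(y)$ to $\eta$ and $\bp\eta$, respectively. The integrand
thus becomes
\[
\eta\wedge(\bp\eta)^{n-1}\wedge\tr\varphi
=\eta\wedge(d\eta)^{n-1}\wedge\tr\varphi,
\]
where the equality holds because the holomorphic degree cannot exceed
$2n$.

Substitute $y=x+\varepsilon v$ with $|v|=1$. Let $\ell_\nu$ be the
differential of $f_\nu$ at $x$, viewed as a linear function of $v$.
Then $h(v)=\sum_\nu\rho_\nu(x)^2|\ell_\nu(v)|^2$ is a positive definite
hermitian form for each $x$. The function $\varepsilon s_\nu$ is smooth
in $(x,v,\varepsilon)$ up to $\varepsilon=0$, where it equals
$\rho_\nu(x)^2\,\overline{\ell_\nu(v)}/h(v)$. The $dx_j$ annihilate
$\varphi$ and generate an ideal stable under $d$, so in $\eta$ we may
replace $dy$ by $\varepsilon\,dv$. After this replacement $\eta$
converges, with its derivatives, to
\[
\eta_0=\partial_vh/h .
\]
At the same time $\varphi$ converges to $\Delta^*\varphi$, which has
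top degree in $x$. It remains to show that, for fixed $x$,
\[
\int_{|v|=1}\eta_0\wedge(d\eta_0)^{n-1}=(2\pi i)^n .
\]
The form $d\eta_0=\bp\partial\log h$ descends to $\mathbb P^{n-1}$, so
$(d\eta_0)^n=0$ and the integrand is closed on $\C^n\setminus\{0\}$. We
may therefore integrate over $\{h=1\}$ instead, where
$\eta_0=\partial h$. By Stokes' theorem the integral equals
$\int_{h\leq1}(\bp\partial h)^n$. In $h$-orthonormal coordinates,
$(\bp\partial h)^n$ is $n!\,(2i)^n$ times the volume form, and the unit
ball has volume $\pi^n/n!$.
\end{proof}

\subsection{Proof of Proposition \ref{p-R}}
Let $\psi\in C_c^\infty(W)$ be equal to $1$ near $\Delta$, and put
\[
R=-\bp(\psi K)\qquad\text{on }(X\times X)\setminus\Delta .
\]
By Lemma \ref{l-dK}, $R$ extends to a kernel on $X\times X$, and
$R-k_0$ is flat. The extension is $\bp$-closed by continuity. Since
$\langle D,R\rangle=\langle D,k_0\rangle$, property (ii) follows from
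Proposition \ref{p-weight}(iii).

Property (i) is a special case of the identity
\begin{equation}\label{e-par}
\int_{X\times X}\tr\bigl(R\wedge\varphi+\psi K\wedge\bp\varphi\bigr)
=(2\pi i)^n\int_X\tr\Delta^*\varphi,
\end{equation}
which we prove for all test forms $\varphi$. The integrand on the left
is integrable. Off the diagonal it equals
$-d\tr(\psi K\wedge\varphi)$, because $\tr(\psi K\wedge\varphi)$ has
type $(2n,2n-1)$. By a partition of unity we may assume either that
$\varphi$ vanishes near $\Delta$ or that it is as in Lemma \ref{l-res}.
In the first case both sides of \eqref{e-par} are zero. In the second,
Stokes' theorem on $\{|y-x|\geq\varepsilon\}$ shows that the left side
is the limit computed in Lemma \ref{l-res}. This proves the
proposition and completes the proof of Theorem \ref{t-main}. \qed

\appendix
\section{An example}
The following local computation is not needed for the proof, but it
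offers a check on the signs. Take the trivial line bundle on $\C$ with
the single coordinate $f_1=z$. Choose the formal trivializations in
which a holomorphic section $F$ has the expansion
$\exp(-\pi\bar zt)F(z+t)$ at $z$. Modulo scalars,
\[
\theta=-dz\,\partial_t+(e_1+\pi\,d\bar z)\,t .
\]
By the explicit formula of \cite{FFS},
$\tau(a,\partial_t,t)-\tau(a,t,\partial_t)$ is the value at the origin
of the Weyl symbol of $a$. For the generating series
$D=g\exp(\zeta\partial_z)$ we have
$\hat D=\exp(\pi\bar z\zeta)\,g(z+t)\exp(\zeta\partial_t)$, and so
\[
\chi(D)=\exp(\pi\bar z\zeta)\,g(z-\zeta/2)\,(e_1+\pi\,d\bar z)\,dz .
\]
Integration by parts removes the shift in $g$, and we find
\[
k=\exp\bigl(\pi\bar y(x-y)\bigr)(e_1+\pi\,d\bar y)\,dy,\qquad
K=\exp\bigl(\pi\bar y(x-y)\bigr)\frac{dy}{y-x}.
\]
Thus $K$ is the Cauchy kernel with a Gaussian weight, and $k_0/2\pi i$
is the reproducing kernel of the space of entire functions that are
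square integrable against $\exp(-\pi|z|^2)$.

\end{document}
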